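\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Solid hulls and cores of $H_v^\infty$ for arbitrary radial weights.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the solid hull and the solid core of the weighted space $H_v^\infty$ on the disc and on the plane for every radial weight $v$, with constants independent of $v$. It follows that every analytic function $g$ is majorized, coefficient by coefficient, by an analytic function whose maximum modulus on each circle is at most an absolute constant times the quadratic mean of $g$. We also characterize the weights for which $H_v^\infty$ is solid. Finally, for $d\ge3$ we determine exactly the radial weights for which the description of the hull remains true on the ball of $\bbC^d$ or on $\bbC^d$. It fails for the unweighted ball.
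\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Bonet, Lusky and Taskinen \cite{BLT1}, building on \cite{BT1} and \cite{BT2}, described the solid hull and core of the spaces $H_v^\infty$ on the disc and on the plane, provided that the radial weight $v$ satisfies a regularity condition called $(b)$. In Theorem \ref{main} we remove this hypothesis. For every weight,
\begin{equation}\label{hull}
S(H_v^\infty)=\Big\{(b_m)_{m=0}^\infty:\ \sup_r v(r)\Big(\sum_{m=0}^\infty|b_m|^2r^{2m}\Big)^{1/2}<\infty\Big\},
\end{equation}
and both the hull and the core have a description by blocks of coefficients. The constants do not depend on $v$. This leads to Theorem \ref{simul}, a version of Kislyakov's theorem which holds on all circles at once. In Section \ref{sec3} we enlarge the class of concrete weights treated in \cite{BLT1}, and we characterize the solid spaces $H_v^\infty$.

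We then ask whether these results hold in several variables. For radial weights on the ball of $\bbC^d$ or on $\bbC^d$, $d\geq3$, Theorem \ref{ball} gives a necessary and sufficient condition for the analogue of \eqref{hull}. For $d=2$ we prove that the condition is sufficient, but we do not know whether it is necessary. Theorem \ref{simul} fails in every dimension $d\ge2$; see Proposition \ref{bidisc}.

Let us fix the notation. Throughout, $R=1$ or $R=\infty$. As in \cite{BLT1}, a \emph{weight} is a continuous non-increasing function $v:[0,R[\,\to\,]0,\infty[$ with $r^mv(r)\to0$ as $r\to R$, for every $m$. The space $H_v^\infty$ consists of the analytic functions on $\{z\in\bbC^d:|z|<R\}$ with $\|f\|_v=\sup_zv(|z|)|f(z)|<\infty$, where $|z|$ is the Euclidean norm. The closure of the polynomials is denoted by $H_v^0$. In Sections \ref{sec2} and \ref{sec3} we have $d=1$ unless otherwise stated.

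A power series is identified with its coefficients $\hat f(\alpha)$. We say that $f$ \emph{majorizes} $g$ if $|\hat f(\alpha)|\ge|\hat g(\alpha)|$ for all $\alpha$. The \emph{solid hull} $S(A)$ of a space $A$ consists of the series majorized by some element of $A$. The \emph{solid core} $s(A)$ consists of the $f$ such that every series majorized by $f$ is in $A$, and $A$ is \emph{solid} if $S(A)=A$; see \cite{AS}. The \emph{degree} of $\alpha\in\bbZ^d$ is $|\alpha|=\alpha_1+\dots+\alpha_d$, even if some entries are negative. The \emph{spectrum} of $f$ is the set where $\hat f\neq0$.

By $M_p(f,z)$ we denote the norm of $\omega\mapsto f(\omega z)=f(\omega_1z_1,\dots,\omega_dz_d)$ in $L^p(\bbT^d)$. If the polynomial $P$ has spectrum in $\Lambda$ and all $w_i\ne0$, then
\begin{equation}\label{growth}
M_p(P,z)\le M_p(P,w)\max_{\alpha\in\Lambda}|z^\alpha/w^\alpha|,\qquad p=2,\infty .
\end{equation}
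For $p=2$ this follows from Parseval's formula. For $p=\infty$ we may assume that all $z_i\neq0$. Put $t_i=\log|z_i/w_i|$ and $c=\max_\Lambda\alpha\cdot t$, and apply the Phragm\'en--Lindel\"of principle to the bounded functions $\zeta\mapsto e^{-c\zeta}P\big((\omega_iw_ie^{\zeta t_i})_i\big)$ on $\Re\zeta\ge0$.

We shall use the following form of a theorem of Kislyakov \cite{Ki}, which extends the theorem of de Leeuw, Katznelson and Kahane \cite{KKL}; see \cite[Corollary 2.8]{BST}.

\smallskip
\noindent(K) \emph{There is an absolute constant $\kappa$ such that every polynomial $P$ in one variable with spectrum in $[m,m']$ is majorized by a polynomial $Q$ with spectrum in $[m,m']$ and $M_\infty(Q,1)\le\kappa M_2(P,1)$.}
\smallskip

The idea of applying (K) to blocks of coefficients is due to Bennett, Stegenga and Timoney \cite{BST}, who treated doubling weights on the disc. The papers \cite{BT1}, \cite{BT2} and \cite{BLT1} combine it with Lusky's decomposition \cite{L2}. Their condition $(b)$ asks for an increasing unbounded sequence, and constants $2<b<K$, such that
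\[
b\le\Big(\frac{r_\mu}{r_\nu}\Big)^{\mu}\frac{v(r_\mu)}{v(r_\nu)}\le K
\]
whenever $\mu,\nu$ are consecutive terms, in either order; here $r_\mu$ is a maximum point of $r^\mu v(r)$. Schindl \cite{Sch} studied this condition for weights associated with sequences and gave examples where it fails. Bergman spaces are treated in \cite{BLT2} and \cite{BLT3}. Our choice of blocks is related to \cite[Lemma 5.1]{L2} and to the piecewise linear approximations of convex functions in \cite{EK} and \cite{AD}. We avoid $(b)$ by applying (K) on a circle where all monomials of a block are nearly maximal, instead of a circle $|z|=r_\mu$ attached to an end of the block.

\section{Solid hull and core for arbitrary weights.}\label{sec2}

Let $v$ be a weight. For $m\in\bbN_0$ put
\[
N_m=\sup_{r<R}r^mv(r),\qquad \phi_m(r)=r^mv(r)/N_m\in[0,1].
\]
The sequence $\log N_m$ is convex, so $\log\phi_m(r)$ is concave in $m$ for each $r>0$. We have $\phi_m(r)\to0$ as $r\to R$. Moreover, $\phi_m\to0$ uniformly on compact subsets of $[0,R[$ as $m\to\infty$, because $\phi_m(r)\le(r/r')^mv(0)/v(r')$ for $r<r'<R$. We can therefore set $m_0=0$ and define $m_{n+1}$ as the least integer $m>m_n$ such that
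\begin{equation}\label{defm}
\min\big(\phi_{m_n}(r),\phi_m(r)\big)<1/2\quad\text{for all } r\in[0,R[\,.
\end{equation}
The sets $I_n=\{m_n,\dots,m_{n+1}-1\}$ are the \emph{blocks} of $v$. By minimality there is $s_n\in\,]0,R[$ at which both $\phi_{m_n}$ and $\phi_{m_{n+1}-1}$ are at least $1/2$. By concavity,
\begin{equation}\label{sn}
\phi_m(s_n)\ge1/2\quad\text{for all } m\in I_n .
\end{equation}
For a sequence $b=(b_m)$ and $p=1,2$ we put
\[
\|b\|_{v,p}=\sup_{r<R}v(r)\Big(\sum_m|b_m|^pr^{mp}\Big)^{1/p},\qquad
[b]_p=\sup_n\Big(\sum_{m\in I_n}|b_m|^pN_m^p\Big)^{1/p}.
\]

\begin{theorem}\label{main}
For every weight $v$ we have $\frac12[b]_p\le\|b\|_{v,p}\le5[b]_p$, and
\[
S(H_v^\infty)=\{b:[b]_2<\infty\},\qquad s(H_v^\infty)=\{b:[b]_1<\infty\}.
\]
Every $b$ with $\|b\|_{v,2}<\infty$ is majorized by some $f$ with $\|f\|_v\le10\kappa\|b\|_{v,2}$.
\end{theorem}

\begin{theorem}\label{simul}
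Every analytic function $g$ on $\{|z|<R\}\subset\bbC$ is majorized by an analytic function $f$ such that
\[
M_\infty(f,r)\le10\kappa\,M_2(g,r)\quad\text{for all } 0\le r<R .
\]
\end{theorem}

Since $M_2(g,r)\le M_2(f,r)\le M_p(f,r)\le M_\infty(f,r)$ for $p\geq2$, we obtain at once the hulls of other spaces.

\begin{corollary}
Let $X$ be a vector space of continuous functions on $[0,R[$ such that $F\in X$ whenever $F$ is continuous and $0\le F\le G\in X$. For $2\le p\le\infty$, the solid hull of $\{f\text{ analytic}:M_p(f,\cdot)\in X\}$ is $\{g\text{ analytic}:M_2(g,\cdot)\in X\}$. In particular, $S(H_v^0)$ consists of the $g$ with $v(r)M_2(g,r)\to0$ as $r\to R$.
\end{corollary}

The proofs rest on the next lemma, which we state in any dimension.

\begin{lemma}\label{blocks}
$(i)$ For all $r<R$ we have $\sum_n\max_{m\in I_n}\phi_m(r)\le5$.

$(ii)$ Let $p=2$ or $p=\infty$. Let $P_n$ be polynomials on $\bbC^d$ whose terms have degrees in $I_n$, and assume that $v(s_n)M_p(P_n,w)\le A$ for all $n$ and $|w|=s_n$. Then $f=\sum_nP_n$ is analytic for $|z|<R$, and $v(|z|)M_p(f,z)\le10A$.
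\end{lemma}

\begin{proof}
$(i)$ Let $\rho_n$ be a maximum point of $\phi_{m_n}$, with $\rho_0=0$. By \eqref{defm}, $\phi_{m_{n+1}}(\rho_n)<1/2$ and $\phi_{m_n}(\rho_{n+1})<1/2$. Since $\phi_m/\phi_l$ is increasing in $r$ for $m>l$, we get $\rho_n<\rho_{n+1}$ and
\begin{align*}
\max_{m\in I_n}\phi_m(r)&\le\phi_{m_n}(r),&\phi_{m_{n+1}}(r)&\le\tfrac12\phi_{m_n}(r)&&\text{if } r\le\rho_n,\\
\max_{m\in I_n}\phi_m(r)&\le\phi_{m_{n+1}}(r),&\phi_{m_n}(r)&\le\tfrac12\phi_{m_{n+1}}(r)&&\text{if } r\ge\rho_{n+1}.
\end{align*}
Also $\rho_n\to R$, because $\phi_m\to0$ locally uniformly. If $\rho_k\le r\le\rho_{k+1}$, iteration gives $\max_{m\in I_n}\phi_m(r)\le2^{1-|n-k|}$ for $n\ne k$. The term with $n=k$ is at most $1$. Thus the series converges locally uniformly, and its sum is at most $5$.

$(ii)$ By continuity it suffices to consider $z$ with non-zero coordinates. Put $r=|z|$ and $w=s_nz/r$. By \eqref{growth} and \eqref{sn},
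\[
v(r)M_p(P_n,z)\le v(s_n)M_p(P_n,w)\max_{m\in I_n}\frac{\phi_m(r)}{\phi_m(s_n)}\le2A\max_{m\in I_n}\phi_m(r).
\]
Summing over $n$ gives the estimate. The Taylor coefficients of $f$ are then bounded on every torus inside $\{|z|<R\}$, so $f$ is analytic there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{sn}, $N_m\le2v(s_n)s_n^m$ for $m\in I_n$. Hence $[b]_p\le2\|b\|_{v,p}$. Conversely, Lemma \ref{blocks}$(i)$ gives
\[
v(r)\Big(\sum_m|b_m|^pr^{mp}\Big)^{1/p}=\Big(\sum_m|b_m|^pN_m^p\phi_m(r)^p\Big)^{1/p}\le5[b]_p .
\]
As observed in \cite{BT1}, $b\in s(H_v^\infty)$ if and only if $\sum|b_m|z^m\in H_v^\infty$, that is, $\|b\|_{v,1}<\infty$. This proves the formula for the core.

If $f\in H_v^\infty$ majorizes $b$, then $\|b\|_{v,2}\le\|f\|_v$ by Parseval's formula. Now let $\|b\|_{v,2}<\infty$. Applying (K) on the circle $|z|=s_n$, we find a polynomial $P_n$ with spectrum in $I_n$ which majorizes $\sum_{m\in I_n}b_mz^m$ and satisfies $v(s_n)M_\infty(P_n,s_n)\le\kappa\|b\|_{v,2}$. Then $f=\sum P_n$ majorizes $b$, and $\|f\|_v\le10\kappa\|b\|_{v,2}$ by Lemma \ref{blocks}$(ii)$.
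\end{proof}

\begin{proof}[Proof of Theorem \ref{simul}]
Let $E(r)=1/(1-r)$ if $R=1$, and $E(r)=e^r$ if $R=\infty$. For $\eps>0$ the function $v(r)=(M_2(g,r)+\eps E(r))^{-1}$ is a weight, and $\|g\|_{v,2}\le1$. So $g$ is majorized by some $f_\eps$ with $M_\infty(f_\eps,r)\le10\kappa(M_2(g,r)+\eps E(r))$ for all $r$. Let $\eps\to0$ and apply Montel's theorem.
\end{proof}

\section{Exponential weights and solid spaces.}\label{sec3}

Let $R=1$ and $a,\beta>0$. For $n\ge n_0$, where $\beta n_0^2>a$, put
\[
\varrho_n=1-\Big(\frac a{\beta n^2}\Big)^{1/\beta},\qquad
\mu_n=\beta^2\Big(\frac\beta a\Big)^{1/\beta}n^{2+2/\beta}-\beta^2n^2 .
\]

\begin{theorem}\label{expo}
Let $v(r)=w(r)\exp(-a/(1-r)^\beta)$ be a weight such that the oscillation of $\log w$ on $[\varrho_n,\varrho_{n+1}]$ is bounded in $n$. Then $S(H_v^\infty)$, for $p=2$, and $s(H_v^\infty)$, for $p=1$, consist of the sequences with
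\begin{equation}\label{expcond}
\sup_{n\ge n_0}w(\varrho_n)e^{-\beta n^2}\Big(\sum_{\mu_n<m\le\mu_{n+1}}|b_m|^p\varrho_n^{mp}\Big)^{1/p}<\infty .
\end{equation}
\end{theorem}

In \cite[Theorem 3.1]{BLT1} it is assumed that $w'/w$ is decreasing and that $(1-r)^\alpha w'/w$ is bounded for some $\alpha<1+\beta/2$, and the blocks depend on $w$. Since $\varrho_{n+1}-\varrho_n\asymp(1-\varrho_n)^{1+\beta/2}$, our hypothesis allows $\alpha=1+\beta/2$. It requires neither monotonicity nor differentiability of $w$. (The factor $\beta^2$ in $\mu_n$ agrees with \cite[Section 2]{BLT3}; the arXiv version of \cite{BLT1} prints $\beta$.)

\begin{proof}
As $v(\varrho_n)=w(\varrho_n)e^{-\beta n^2}$, condition \eqref{expcond} follows from $\|b\|_{v,p}<\infty$. By Theorem \ref{main} it remains to prove the converse.

Put $\psi(t)=a(1-e^t)^{-\beta}$ and $t_j=\log\varrho_j$. Then $\psi'$ is increasing, $\psi'(t_j)=\mu_j$, $t_{j+1}-t_j\asymp j^{-1-2/\beta}$ and $\mu_{j+1}-\mu_j\asymp j^{1+2/\beta}$. Let $\mu_n<m\le\mu_{n+1}$ and $\varrho_k\le r\le\varrho_{k+1}$. Then
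\[
\log\frac{r^mv(r)}{\varrho_n^mv(\varrho_n)}=\log\frac{w(r)}{w(\varrho_n)}+\int_{t_n}^{\log r}(m-\psi'(t))\,dt .
\]
The first term is at most $C(1+|k-n|)$. In the integral, the part in $[t_n,t_{n+1}]$ contributes at most $C$, and all other parts contribute non-positive amounts. On $[t_j,t_{j+1}]$ we have $|m-\psi'|\ge c(|j-n|-1)j^{1+2/\beta}$. So each $j$ strictly between $n$ and $k$ contributes at most $-c'(|j-n|-1)$. Altogether,
\[
r^mv(r)\le C'e^{-c''(k-n)^2}\varrho_n^mv(\varrho_n).
\]
Summing over $n$, we see that \eqref{expcond} makes $v(r)(\sum|b_m|^pr^{mp})^{1/p}$ bounded for $r\ge\varrho_{n_0}$, and hence for all $r$.
\end{proof}

The next result, valid for $R=1$ and $R=\infty$, contains the converse of \cite[Theorem 5.2]{BLT1}. A similar statement for Bergman spaces $A^1_\mu$ is proved in \cite{BLT3}.

\begin{theorem}
For every weight $v$ the following are equivalent:

$(i)$ $H_v^\infty$ is solid;

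$(ii)$ the monomials are a Schauder basis of $H_v^0$;

$(iii)$ $\sup_n(m_{n+1}-m_n)<\infty$;

$(iv)$ $H_v^\infty=\{b:\sup_m|b_m|N_m<\infty\}$;

$(v)$ there is $k\in\bbN$ with $N_mN_{m+2k}>4N_{m+k}^2$ for all $m$.
\end{theorem}

\begin{proof}
The implication $(i)\Rightarrow(ii)$ is \cite[Theorem 5.2]{BLT1}.

$(ii)\Rightarrow(iii)$. If $P$ has spectrum in $I_n$, Lemma \ref{blocks} shows that $\|P\|_v$ lies between $v(s_n)M_\infty(P,s_n)$ and ten times this number. If the lengths of the blocks were unbounded, $(ii)$ would make the partial sum operators uniformly bounded on the disc algebra, which is false.

The implication $(iii)\Rightarrow(iv)$ follows from $\sup_m|b_m|N_m\le\|b\|_v\le5[b]_1$, and $(iv)\Rightarrow(i)$ is clear. For $(iii)\Leftrightarrow(v)$ we use the identity
\begin{equation}\label{ident}
\frac{N_mN_{m+2k}}{N_{m+k}^2}=\frac{\phi_{m+k}(r)^2}{\phi_m(r)\phi_{m+2k}(r)},\qquad 0<r<R .
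\end{equation}
By \eqref{sn} this quotient is at most $4$ if $m$ and $m+2k$ lie in the same block. So $(v)$ implies $(iii)$. Conversely, let all blocks have length at most $L$, let $k=11L$, and let $\phi_{m+k}(r)=1$. If $\phi_m(r)$ or $\phi_{m+2k}(r)$ were at least $1/2$, concavity would give $\max_{j\in I_n}\phi_j(r)\ge1/2$ for eleven blocks. This contradicts Lemma \ref{blocks}$(i)$, so $(v)$ follows from \eqref{ident}.
\end{proof}

\section{Radial weights in several variables.}\label{sec4}

Now let $d\ge2$. The numbers $m_n$ and $s_n$ are still those of Section \ref{sec2}. Parseval's formula gives
\[
S(H_v^\infty)\subset X_v:=\Big\{g:\sup_{|z|<R}v(|z|)M_2(g,z)<\infty\Big\}.
\]

\begin{theorem}\label{ball}
Let $v$ be a weight, and consider the condition
\begin{equation}\label{M}
\sup_{n\ge1}m_{n+1}/m_n<\infty .
\end{equation}

$(i)$ If \eqref{M} holds, then $S(H_v^\infty)=X_v$.

$(ii)$ If $d\ge3$ and \eqref{M} fails, then $S(H_v^\infty)\ne X_v$.

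$(iii)$ If $d\ge3$, there is $g$ with $\sup_{|z|<1}M_2(g,z)<\infty$ which is not majorized by any bounded analytic function on the unit ball.
\end{theorem}

\begin{example}
By \eqref{ident} and \eqref{sn}, condition \eqref{M} holds if there is an integer $K\ge2$ with $N_mN_{(2K-1)m}>4N_{Km}^2$ for all large $m$. This covers $(1-r)^\gamma$, where $N_m\asymp m^{-\gamma}$. It covers $\exp(-a/(1-r)^\beta)$, where $\log N_m\sim-cm^{\beta/(\beta+1)}$, and $\exp(-r^p)$ on $\bbC^d$, where $N_m=(m/(pe))^{m/p}$.

The condition fails for $v(r)=1/\log(e/(1-r))$. Here $N_m\sim1/\log m$. Thus, for each $K$ and all large $m$, we have $\phi_j(1-1/(10Km))\ge1/2$ for $m\le j\le Km$. By \eqref{defm}, the interval $[m,Km]$ then contains at most one $m_n$.
\end{example}

We prove $(i)$ in this section, and $(ii)$ and $(iii)$ in the next one. The first two lemmas use known devices, namely truncation by outer functions and the iteration of \cite{KKL}. For $d=1$ they also yield (K).

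\begin{lemma}\label{trunc}
Let $g$ be a polynomial whose terms have degrees in $[m,m']$, and let $0<\delta\le1$. There are a polynomial $g'$, obtained from $g$ by changing signs of coefficients, and $h\in L^\infty(\bbT^d)$ with spectrum in $\{\alpha\in\bbZ^d:m\le|\alpha|\le m'\}$, such that
\[
\|h\|_\infty\le c_0\delta^{-1}\|g\|_2,\qquad\|h-g'\|_2\le\delta\|g\|_2 .
\]
The norms are taken on $\bbT^d$, and $c_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\|g\|_2=1$. Averaging over all signs, we find $g'$ with $\|g'\|_4^4\le3$. For $\lambda>0$ put $u=\log^+(|g'|/\lambda)\le|g'|/\lambda$. Let $\tilde u$ be its conjugate function along the circles $\zeta\mapsto\zeta\omega$, and let $\Phi=e^{-u-i\tilde u}$. The spectrum of $\Phi$ lies in $\{|\alpha|\ge0\}$, and $|1-\Phi|\le|u+i\tilde u|$. By the theorem of M.~Riesz, $\|1-\Phi\|_4\le C/\lambda$. So $h_+=g'\Phi$ and $h_-=g'\overline\Phi$ satisfy $|h_\pm|\le\lambda$ and $\|h_\pm-g'\|_2\le C'/\lambda$. Their spectra lie in $\{|\alpha|\ge m\}$ and $\{|\alpha|\le m'\}$, respectively.

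If $m=m'$, let $h$ be the part of $h_+$ of degree $m$. Otherwise consider the Fourier multipliers
\[
W_+=\Big(1-\frac{\big||\alpha|-m\big|}{m'-m}\Big)^+,\qquad W_-=\Big(1-\frac{\big||\alpha|-m'\big|}{m'-m}\Big)^+ .
\]
They come from modulated Fej\'er kernels, so they are contractions on $L^2$ and $L^\infty$, and $W_+g'+W_-g'=g'$. Take $h=W_+h_++W_-h_-$ and $\lambda=2C'/\delta$.
\end{proof}

\begin{lemma}\label{iter}
Let $E$ be a finite set. Let $\|\cdot\|$ and $\|\cdot\|_*$ be norms on $\bbC^E$, with $\|a\|_*\le\|b\|_*$ whenever $|a|\le|b|$. Assume that for all $b$ and $0<\delta\le1$ there are $a,b'$ with
\[
|b'|=|b|,\qquad\|a\|\le A\delta^{-1}\|b\|_*,\qquad\|a-b'\|_*\le\delta\|b\|_* .
\]
Then for every $b$ there is $a$ with $|a|\ge|b|$ and $\|a\|\le512A\|b\|_*$.
\end{lemma}

\begin{proof}
Let $b\ge0$, $\|b\|_*=1$ and $F_0=0$. For $k\ge1$ put
\[
B_k=\{|F_{k-1}|<(1+2^{-k})b\}\subset E,\qquad b_k=4b\,1_{B_k}.
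\]
Choose $a_k,b_k'$ for $b_k$ with $\delta=2^{-k-5}$, and set $F_k=F_{k-1}+a_k$. We have $|F_{k-1}+b_k'|\ge(1+2^{-k})b$ on all of $E$. Hence $|a_k-b_k'|\ge2^{-k-1}b$ on $B_{k+1}$, and
\[
\|b_{k+1}\|_*\le2^{k+3}\|a_k-b_k'\|_*\le\tfrac14\|b_k\|_* .
\]
Thus $\|b_k\|_*\le4^{2-k}$ and $\|a_k\|\le2^{9-k}A$. Since $b_k'\to0$, the limit $a=\lim F_k$ has the required properties.
\end{proof}

\begin{lemma}\label{oneblock}
Let $1\le m\le m'\le Km$. Every polynomial $g$ whose terms have degrees in $[m,m']$ is majorized by a polynomial $f$ of the same kind with
\[
\max_{|z|=1}|f(z)|\le C(d,K)\max_{|z|=1}M_2(g,z).
\]
\end{lemma}

\begin{proof}
All constants below depend only on $d$ and $K$. Let $E$ be the set of $\alpha\in\bbN_0^d$ with $m\le|\alpha|\le m'$. We verify the hypothesis of Lemma \ref{iter} for the two norms in the statement. Assume that $\max_{|z|=1}M_2(g,z)=1$.

$a)$ \emph{Size of the monomials.} For $\alpha\in E$ and $|z|=1$ put
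\[
p_i=p_i(\alpha)=\alpha_i/|\alpha|,\quad u_i(\alpha)=\sqrt{mp_i},\quad q_i=|z_i|^2,\quad x_i(z)=\sqrt{mq_i}.
\]
Let $e_\alpha(z)=|z^\alpha|/\max_{|w|=1}|w^\alpha|$. Then $e_\alpha(z)^2=e^{-|\alpha|D}$, where $D=\sum p_i\log(p_i/q_i)$. The inequality $\log t\le t-1$ gives
\begin{equation}\label{KL}
\sum_i(\sqrt{p_i}-\sqrt{q_i})^2\le D\le\sum_i(p_i-q_i)^2/q_i .
\end{equation}

$b)$ \emph{A partition.} For $j\in\bbN_0^d$ let $T_j$ be the set of $\alpha\in E$ with $j_i\le u_i(\alpha)<j_i+1$ for all $i$. We consider only non-empty $T_j$, and fix $p^j=p(\alpha)$ for one $\alpha\in T_j$. Put
\[
E_j=\big\{\alpha\in\bbZ^d:m\le|\alpha|\le m',\ \big|\alpha_i-p_i^j|\alpha|\big|\le4K(j_i+1)\text{ for all }i\big\}.
\]
The elements of $T_j$ satisfy these inequalities with $2K$ in place of $4K$. On $E_j$ we have $\alpha_i\ge j_i^2-4K(j_i+1)\ge-C$.

Let $\alpha\in E_j\cap E$. Then $m|p_i(\alpha)-p_i^j|\le4K(j_i+1)$, which implies that the Euclidean distance from $u(\alpha)$ to $j$ is at most $C$. By \eqref{KL}, $e_\alpha(z)\le Ce^{-|j-x(z)|^2/4}$, where $|j-x(z)|$ is the Euclidean distance. Define the point $z^j$ of the sphere by $z_i^j=((mp_i^j+1)/(m+d))^{1/2}$. For this point $m|p_i^j-q_i|\le d$ and $mq_i\ge(j_i^2+1)/(d+1)$. So \eqref{KL} gives $e_\alpha(z^j)\ge c>0$. By \eqref{growth}, every polynomial $P$ with spectrum in $E_j\cap E$ satisfies
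\begin{equation}\label{decay}
M_s(P,z)\le Ce^{-|j-x(z)|^2/4}M_s(P,z^j),\qquad|z|=1,\ s=2,\infty .
\end{equation}

$c)$ \emph{Approximation.} Let $g_j$ be the part of $g$ with spectrum in $T_j$. Lemma \ref{trunc}, applied to $\omega\mapsto g_j(\omega z^j)$, gives a polynomial $g_j'$ with changed signs and a function $h_j$. Let $\tau$ be equal to $1$ on $[-1,1]$, to $0$ outside $[-2,2]$, and linear in between. It is the Fourier transform of a measure on $\bbR$ of norm at most $3$. Therefore the multiplier
\[
\prod_{i=1}^d\tau\Big(\frac{\alpha_i-p_i^j|\alpha|}{2K(j_i+1)}\Big)
\]
has norm at most $3^d$ on $L^\infty(\bbT^d)$. Apply it to $h_j$; the result has spectrum in $E_j$. Then, for each $i$, delete the terms with $\alpha_i<0$. Only a bounded number of values of $\alpha_i$ is involved, and each is removed by subtracting an average in the $i$-th variable.

These operations are bounded by $C$ on $L^\infty$, are contractions on $L^2$, and fix the monomials with exponents in $T_j$. We obtain $\omega\mapsto f_j(\omega z^j)$, where $f_j$ is a polynomial with spectrum in $E_j\cap E$ and
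\[
M_\infty(f_j,z^j)\le C/\delta,\qquad M_2(f_j-g_j',z^j)\le\delta .
\]
Put $f=\sum f_j$ and $g'=\sum g_j'$. By \eqref{decay}, $|f(z)|\le C/\delta$ and $M_2(f-g',z)\le C\delta$ on the sphere. Replace $\delta$ by $\delta/C$ and apply Lemma \ref{iter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}$(i)$]
Write $g\in X_v$ as $\sum g_n$, where the terms of $g_n$ have degrees in $I_n$. For $n\ge1$, Lemma \ref{oneblock} on the sphere of radius $s_n$ gives a majorant $P_n$ of $g_n$ with degrees in $I_n$, and $v(s_n)\max_{|z|=s_n}|P_n(z)|$ is bounded in $n$. Put $P_0=g_0$ and apply Lemma \ref{blocks}$(ii)$.
\end{proof}

\section{Counterexamples in several variables.}\label{sec5}

We first work in a model for the sphere of $\bbC^3$ near the point $3^{-1/2}(1,1,1)$. For $x\in\bbR^2$ and $k=(k',k_3)\in\bbZ^2\times\bbZ$ put
\[
Q(x)=\tfrac23(x_1^2-x_1x_2+x_2^2),\qquad\ell_x(k)=k'\cdot x-k_3Q(x).
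\]
For $a=(a_k)_{k\in\bbZ^3}$ let $\sigma(a,x)=\sum_k|a_k|^2e^{2\ell_x(k)}$. Denote by $\mathcal F_L$ the set of all $a$ such that, for every $x$, the numbers $a_ke^{\ell_x(k)}$ are the Fourier coefficients of a function of norm at most $L$ in $L^\infty(\bbT^3)$. Then $\sigma(a,x)\le L^2$ for $a\in\mathcal F_L$. We shall use the following standard fact, proved by averaging over the annihilator of $A\bbZ^3$.

\smallskip
\noindent$(*)$ If $A:\bbZ^3\to\bbZ^3$ is an injective homomorphism and $F\in L^\infty(\bbT^3)$, then $k\mapsto\hat F(Ak)$ is the Fourier transform of a function bounded by $\|F\|_\infty$.
\smallskip

Riesz products are a classical obstruction to majorization with prescribed spectrum; see \cite{KST} for a recent instance. Here the spectrum is not prescribed. We shall place a Riesz product on the moment curve and then use other tori to control its unwanted terms.

Let $t_j=4^j$ and $p_j=(t_j,t_j^2,t_j^3)$ for $1\le j\le N$. The sums $p_\eps=\sum\eps_jp_j$, $\eps\in\{-1,0,1\}^N$, are distinct. Let $\mathcal E$ be the set of those $\eps$ which have $\sum\eps_j=1$ and more than one non-zero entry.

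\begin{lemma}\label{moment}
For every $\eps\in\mathcal E$ there is $x_\eps\in\bbQ^2$ with $\ell_{x_\eps}(p_\eps)>\max_j\ell_{x_\eps}(p_j)$.
\end{lemma}

\begin{proof}
We first find a polynomial $P\ge0$ on $[0,\infty[$, of degree at most $3$, with $\sum\eps_jP(t_j)<0$. Let $n>l$ be the two largest indices with $\eps_j\ne0$. Note that $\sum_{i<j}t_i<t_j/3$.

If $\eps_n=-1$, take $P(t)=t$. If $\eps_n=1$ and $\eps_l=-1$, take $P(t)=t(t-t_n)^2$. Then $P(t_l)\ge\frac9{16}t_lt_n^2$, while $\sum_{j<l}P(t_j)\le\frac13t_lt_n^2$. If $\eps_n=\eps_l=1$, take $P(t)=(t-t_n)^2$. Since $\sum_{j<n}\eps_j=0$,
\[
\sum_j\eps_jP(t_j)=-\sum_{j<n}\eps_jt_j(2t_n-t_j)\le-\tfrac74t_lt_n+\tfrac23t_lt_n<0 .
\]

After adding a small positive multiple of $t^3$ and normalizing, we may assume that $P(t)=t^3-\theta_2t^2-\theta_1t+c$. Put $\lambda_\theta(k)=\theta\cdot k'-k_3$. Because $\sum\eps_j=1$, we get $\lambda_\theta(p_\eps)>c\ge\lambda_\theta(p_j)$ for all $j$. The inequalities $\lambda_\theta(p_\eps)>\lambda_\theta(p_j)$ survive a small change of $\theta$, so let $\theta$ be rational and non-zero. For $x_\eps=\theta/Q(\theta)$ we have $\ell_{x_\eps}=\lambda_\theta/Q(\theta)$.
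\end{proof}

\begin{lemma}\label{gadget}
Let $L\ge1$. There are finite sets $\mathcal K\subset\bbZ^2\times\bbN$ and $X\subset\bbQ^2$, disjoint open discs $U_x$ centred at the points $x\in X$, and a non-zero $b\ge0$ supported in $\mathcal K$, with the following properties. Put $\omega_x=\sigma(b,x)>0$.

$(a)$ The function $\sigma(b,\cdot)$ is at most $4$, tends to $0$ at infinity, and is at most $2\omega_x$ on $U_x$.

$(b)$ If $a\in\mathcal F_L$ majorizes $b$, there are $x\in X$ and $k\in\mathcal K$ such that $|a_k|^2e^{2\ell_y(k)}\ge2L^2\omega_x$ for all $y\in U_x$.
\end{lemma}

\begin{proof}
Take $N\ge(2L+2)^2$ and $X=\{x_\eps:\eps\in\mathcal E\}$. By Lemma \ref{moment} there is $\Lambda\in\bbN$ with
\begin{equation}\label{amp}
e^{\ell_{x_\eps}(\Lambda p_\eps)}\ge2\cdot3^NL\max_je^{\ell_{x_\eps}(\Lambda p_j)}\quad\text{for all }\eps\in\mathcal E .
\end{equation}
Let $\mathcal K$ consist of the points $k^j=\nu+\Lambda p_j$ and $k^\eps=\nu+\Lambda p_\eps$, $\eps\in\mathcal E$, where $\nu=(0,0,n)$. Since $Q(x)\ge|x|^2/3$, we have $\ell_x(k)\le3|k'|^2/(4k_3)$ for $k_3>0$. So for large $n$ we have $\mathcal K\subset\bbZ^2\times\bbN$ and $\ell_x(k^j)\le\log2$ for all $x$ and $j$. Let $b$ be equal to $N^{-1/2}$ at the points $k^j$ and to $0$ elsewhere. Choose the discs so small that on each of them every function $e^{2\ell_y(k)}$, $k\in\mathcal K$, is within a factor $2$ of its value at the centre. Then $(a)$ holds.

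Let $a\in\mathcal F_L$ majorize $b$. Taking $x=0$, we have $a=\hat F$ with $\|F\|_\infty\le L$. Choose $\eta_j\in\bbT$ with $a_{k^j}\overline{\eta_j}=|a_{k^j}|$, and put
\[
\Pi(w)=w^\nu\int_{\bbT}\overline\zeta\prod_{j=1}^N\big(1+\Re(\zeta\eta_jw^{\Lambda p_j})\big)\,d\zeta,\qquad w\in\bbT^3,
\]
where $d\zeta$ is normalized Haar measure. The product is non-negative and has mean $1$ in $w$, so $\|\Pi\|_1\le1$. The spectrum of $\Pi$ is $\mathcal K$, with $\hat\Pi(k^j)=\eta_j/2$. From $|\int F\overline\Pi|\le L$ we get
\[
\tfrac12\sqrt N\le L+\sum_{\eps\in\mathcal E}|a_{k^\eps}| .
\]
Hence $|a_{k^\eps}|\ge3^{-N}$ for some $\eps$. For $x=x_\eps$ and $k=k^\eps$, \eqref{amp} gives $|a_k|^2e^{2\ell_x(k)}\ge4L^2\omega_x$. This implies $(b)$.
\end{proof}

The numbers $\omega_x$ may be very small. We therefore add many rescaled copies of $b$, arranged along a tree.

\begin{lemma}\label{tree}
For every $L\ge1$ there is a finitely supported $B\ge0$ on $\bbZ^2\times\bbN$ with $\sigma(B,\cdot)\le7$ which is not majorized by any element of $\mathcal F_L$.
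\end{lemma}

\begin{proof}
$a)$ \emph{Rescaling.} Let $c\in\bbQ^2$ and $\lambda\in\bbN$, with $\lambda\nabla Q(c)\in\bbZ^2$. The homomorphism $Ak=(\lambda k'+\lambda^2k_3\nabla Q(c),\lambda^2k_3)$ is injective, and
\[
\ell_{c+y/\lambda}(Ak)=\ell_c(Ak)+\ell_y(k).
\]
Define the \emph{copy} $\tilde b$ of $b$ by $\tilde b_{Ak}=b_ke^{-\ell_c(Ak)}$, and $\tilde b=0$ outside $A\bbZ^3$. Then $\sigma(\tilde b,c+y/\lambda)=\sigma(b,y)$. If $a\in\mathcal F_L$ majorizes $\tilde b$, then $(a_{Ak}e^{\ell_c(Ak)})_k$ majorizes $b$ and belongs to $\mathcal F_L$ by $(*)$. Thus $(b)$ of Lemma \ref{gadget} holds for $\tilde b$, with the set $A\mathcal K$, the discs $c+U_x/\lambda$ and the same numbers $\omega_x$.

$b)$ \emph{Construction.} For a finite word $w$ in the alphabet $X$, let $\omega(w)$ be the sum of the numbers $\omega_x$ over its letters. The set $W$ of words with $\omega(w)<1$ is finite. For the empty word put $c_\emptyset=0$ and $V_\emptyset=\bbR^2$. We treat the words $w\in W$ in order of increasing length. Given an open set $V_w$ and a rational point $c_w\in V_w$, let $b^w$ be the copy of $b$ with parameters $c_w$, $\lambda_w$ and homomorphism $A_w$, and put
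\[
c_{wx}=c_w+x/\lambda_w,\qquad V_{wx}=c_w+U_x/\lambda_w,\qquad x\in X .
\]
We take $\lambda_w$ so large that all $V_{wx}$ lie in $V_w$, that $\sigma(b^w,\cdot)\le1/\#W$ outside $V_w$, and that $A_w\mathcal K$ is disjoint from the sets $A_{w'}\mathcal K$ chosen earlier. Put $B=\sum_{w\in W}b^w$.

$c)$ \emph{Estimates.} Fix $y\in\bbR^2$. The words $w\in W$ with $y\in V_w$ are the initial segments of a single word $w^*\in W$. By $(a)$ of Lemma \ref{gadget}, the proper initial segments contribute at most $2\omega(w^*)<2$ to $\sigma(B,y)$. The word $w^*$ contributes at most $4$, and all other words together at most $1$. So $\sigma(B,y)\le7$.

Suppose that $a\in\mathcal F_L$ majorizes $B$. For each $w\in W$, step $a)$ gives a letter $x$ and $k\in A_w\mathcal K$ with $|a_k|^2e^{2\ell_y(k)}\ge2L^2\omega_x$ on $V_{wx}$. Start from the empty word and append these letters until a word $w\notin W$ is reached. The indices $k$ obtained are distinct, so for $y\in V_w$ we get $\sigma(a,y)\ge2L^2\omega(w)>L^2$. This is a contradiction.
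\end{proof}

\begin{lemma}\label{transfer}
For every $L\ge1$ there are $K$ and $\mu_0$ with the following property. For each integer $\mu\ge\mu_0$ there is a polynomial $G$ on $\bbC^3$, with terms of degrees in $[3\mu^2,3K\mu^2]$ and $\max_{|z|=1}M_2(G,z)\le3$, which is not majorized by any analytic $f$ with $|f|\le L$ on the unit ball.
\end{lemma}

\begin{proof}
Take $B$ from Lemma \ref{tree}, and let $K$ be the largest value of $k_3$ on its support. The injective homomorphism
\[
\alpha_\mu(k)=\mu^2k_3(1,1,1)+\mu(k_1,k_2,-k_1-k_2)
\]
maps this support into $\bbN_0^3$ for large $\mu$. Put $G_\mu(z)=\sum_kB_k(\sqrt3z)^{\alpha_\mu(k)}$.

For $x\in\bbR^2$ let $z(x)$ be the unit vector in the direction of $(e^{x_1/\mu},e^{x_2/\mu},1)$. These are all the points of the sphere with positive coordinates. A direct calculation gives
\[
(\sqrt3z(x))^{\alpha_\mu(k)}=e^{\ell^\mu_x(k)},\qquad\ell_x^\mu(k)=k'\cdot x-k_3\mu^2q(x/\mu),
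\]
where
\[
q(y)=\tfrac32\log\frac{e^{2y_1}+e^{2y_2}+1}3-y_1-y_2=Q(y)+O(|y|^3).
\]
So $\ell_x^\mu(k)\to\ell_x(k)$ locally uniformly in $x$ as $\mu\to\infty$. For $k_3\ge1$ these functions of $x$ are concave and vanish at $0$, and the limit tends to $-\infty$ at infinity. Hence their exponentials converge uniformly on $\bbR^2$. It follows that $M_2(G_\mu,z)^2\le9$ on the sphere for large $\mu$.

Suppose that, for infinitely many $\mu$, the polynomial $G_\mu$ is majorized by some $f_\mu$ with $|f_\mu|\le L$. Put $a_k^\mu=3^{-|\alpha|/2}\hat f_\mu(\alpha)$ if $\alpha=\alpha_\mu(k)\in\bbN_0^3$, and $a^\mu_k=0$ otherwise. Then $a^\mu$ majorizes $B$. Apply $(*)$ to the weak$^*$ limit of $\omega\mapsto f_\mu(r\omega z(x))$ as $r\to1$. It shows that the numbers $a_k^\mu e^{\ell_x^\mu(k)}$ are the Fourier coefficients of a function bounded by $L$; in particular $|a_k^\mu|\le L$. A subsequence of $(a^\mu)$ converges coordinatewise. By weak$^*$ compactness its limit belongs to $\mathcal F_L$, and it majorizes $B$. This contradicts Lemma \ref{tree}.
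\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}$(ii)$ and $(iii)$]
Lemma \ref{transfer} holds for all $d\ge3$: regard $G$ as a function of the first three variables and restrict $f$ to $\bbC^3$.

$(ii)$ Apply the lemma with $L=j$. Since \eqref{M} fails, there are arbitrarily large $n$ with $m_{n+1}>4Km_n$. For large $n$, the least $\mu$ with $3\mu^2\ge m_n$ satisfies $\mu\ge\mu_0$ and $3\mu^2\le4m_n$. Thus we find $n_1<n_2<\dots$ and polynomials $G_j$ as in the lemma, with degrees in $I_{n_j}$. By Lemma \ref{blocks}$(ii)$,
\[
g(z)=\sum_jv(s_{n_j})^{-1}G_j(z/s_{n_j})
\]
belongs to $X_v$. If $f\in H_v^\infty$ majorizes $g$, then $v(s_{n_j})f(s_{n_j}z)$ majorizes $G_j$ and is bounded by $\|f\|_v$ on the unit ball. So $\|f\|_v>j$ for all $j$, which is impossible.

$(iii)$ Take $g=\sum_j2^{-j}G_j$, where $G_j$ corresponds to $L=4^j$ and the ranges of degrees are disjoint.
\end{proof}

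We finish by showing that Theorem \ref{simul} fails already for $d=2$, and hence, by restriction, for all $d\geq2$.

\begin{proposition}\label{bidisc}
There is no constant $C$ such that every polynomial $g$ on $\bbC^2$ is majorized by an analytic function $f$ on the unit bidisc with $M_\infty(f,r)\le CM_2(g,r)$ for all $r\in\,]0,1[^2$.
\end{proposition}

\begin{proof}
Suppose that such a $C\ge1$ exists. Let $\alpha^k=(2^k,2^{N-k})$ and $g(z)=\sum_{k=1}^Nz^{\alpha^k}$, and take a corresponding $f$. Then $f(0)=0$. For an interval of integers $I=[i,j]\subset[1,N]$ put $r_I=(\exp(-2^{-j}),\exp(-2^{i-N}))$. We have
\[
M_2(g,r_I)^2=\sum_{k=1}^N\exp(-2^{k-j+1}-2^{i-k+1})\le2|I|,
\]
where $|I|$ is the number of elements of $I$.

Choose $\eta_k\in\bbT$ with $\eta_k\hat f(\alpha^k)\ge1$. For $x\in\{-1,1\}^N$ let $P_{I,x}$ be the convolution of $f$ with the Riesz product $\prod_{k\in I}(1+x_k\Re(\eta_k\omega^{\alpha^k}))$. This is a polynomial of degree at most $2^{j+1}$ in $z_1$ and at most $2^{N-i+1}$ in $z_2$, and $M_\infty(P_{I,x},r_I)\le M_\infty(f,r_I)$. By \eqref{growth}, the function $G_I(x)=2\Re P_{I,x}(1,1)$ satisfies
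\[
|G_I|\le K|I|^{1/2},\qquad K=2\sqrt2e^4C .
\]
Regard $x$ as uniformly distributed. The Walsh expansion of $G_I$ has no constant term, and the coefficient of $x_k$, $k\in I$, is at least $1$. For a subinterval $J\subset I$, the function $G_J$ consists of the terms of $G_I$ which involve only indices in $J$.

Fix an integer $n\ge64K^4$, and split $I$ into $n$ intervals $J$ of equal length. The variables $Y_J=|J|^{-1/2}G_J$ are independent, with mean $0$, $\mathbb EY_J^2\ge1$ and $|Y_J|\le K$. Hence $\mathbb EY_J^+\ge1/(2K)$, and $Y_J\ge1/(4K)$ with probability at least $1/(4K^2)$. So $\sum_JG_J\ge2K|I|^{1/2}$ with probability at least $\gamma=(4K^2)^{-n}$. On this event $|G_I-\sum_JG_J|\ge K|I|^{1/2}$. By orthogonality,
\[
\mathbb EG_I^2=\sum_J\mathbb EG_J^2+\mathbb E\Big(G_I-\sum_JG_J\Big)^2\ge\sum_J\mathbb EG_J^2+\gamma K^2|I| .
\]
For $N=n^l$, iteration gives $K^2N\ge\mathbb EG_{[1,N]}^2\ge l\gamma K^2N$. This is false for $l>1/\gamma$.
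\end{proof}

\end{document}
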